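\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lev}{lev}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\set}[2]{\{\,#1:#2\,\}}
\newcommand{\va}{\vec{\alpha}}

\title{Uncountable IP sets in noncommutative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an infinite cardinal $\kappa$, a subset of a semigroup is
\emph{$\kappa$-IP} if it includes all finite ordered products of an
injective sequence of length $\kappa$.
By Hindman's theorem, each finite coloring of an infinite group has a
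monochromatic $\aleph_0$-IP set.
Fern\'andez-Bret\'on proved that this fails for uncountable $\kappa$ in
commutative groups, and left the noncommutative case open.

We prove, in ZFC, that every group of regular uncountable cardinality
$\kappa$ has a coloring with infinitely many colors in which every
$\kappa$-IP set receives all colors.
Thus, among the groups of regular cardinality, the countable ones are the
only ones where Hindman's theorem provides a monochromatic IP set of full
size.
For $\kappa=\aleph_1$, we prove the same for all cancellative semigroups.
\end{abstract}

\maketitle

\section{Introduction}

A coloring theorem provides a monochromatic structure, and a basic question
about this structure is how large it can be.
For Ramsey's theorem, the answer depends on the cardinal: the weakly compact
cardinals behave like $\aleph_0$, and the other uncountable cardinals do not.
We consider this question for Hindman's theorem.

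All semigroups are written multiplicatively, and \emph{need not be
commutative}.
Let $\bbN=\{1,2,\dotsc\}$.
For a sequence $a$ in a semigroup and a nonempty finite set
$F=\{\xi_1<\dotsb<\xi_j\}$ of indices, let
$a_F:=a_{\xi_1}\dotsm a_{\xi_j}$.
The set of all these products is denoted $\FP(a)$.

\begin{definition}
Let $\kappa$ be an infinite cardinal.
A subset of a semigroup is \emph{$\kappa$-IP} if it includes $\FP(a)$ for an
injective sequence $a=(a_\xi:\xi<\kappa)$.
The $\kappa$-IP sets are \emph{partition regular} if, however a $\kappa$-IP
set is split into finitely many parts, some part is $\kappa$-IP.
\end{definition}

Hindman's Finite Sums Theorem~\cite{Hind} extends to all semigroups by the
Galvin--Glazer argument~\cite{HS}, but the monochromatic set may then be
finite.
The $\aleph_0$-IP sets are the \emph{proper IP sets} of Gadot and
Tsaban~\cite{GT}, who characterized their partition regularity by three
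forbidden subsemigroups.
None of the three is cancellative, and this gives the following theorem.

\begin{theorem}\label{thm:countable}
In every cancellative semigroup, the $\aleph_0$-IP sets are partition regular.
\end{theorem}

The passage from finite to infinite is thus understood.
The passage from countable to uncountable is not.
In some semigroups it is trivial.
If $xy=x$ for all $x,y$, or $xy=y$ for all $x,y$, then every set of
cardinality $\kappa$ is $\kappa$-IP, and the pigeonhole principle gives
partition regularity.
Each of these semigroups satisfies one of the two cancellation laws.

For groups, the known results are negative.
Milliken~\cite{Mil} constructed counterexamples for groups of cardinality
$\lambda^+$, assuming that $2^\lambda=\lambda^+$.
Fern\'andez-Bret\'on~\cite{FB} proved in ZFC that every \emph{commutative}
cancellative semigroup has a $2$-coloring with no monochromatic
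$\aleph_1$-IP set.
Fern\'andez-Bret\'on and Rinot~\cite{FR} strengthened this to a coloring with
$\aleph_0$ colors in which every $\aleph_1$-IP set receives all colors.
Related questions without the axiom of choice are studied in~\cite{GFS}.

The commutative proofs embed the semigroup in a direct sum of countable
groups, and color each element according to the size of its support.
On a $\Delta$-system, this size grows linearly with the number of factors.
A general group has no notion of support.
For example, every subadditive length function on an infinite symmetric group
is bounded~\cite{Ber}.

Can an uncountable noncommutative group satisfy Hindman's theorem with a
monochromatic IP set of full size?
The noncommutative case was left open in~\cite{FB}.
As far as we know, there was no ZFC answer even for groups of cardinality
$\aleph_1$, and no answer at large cardinals.
We settle the question for all regular cardinals.
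Our main result, Theorem~\ref{thm:main}, states that \emph{every group of
regular uncountable cardinality $\kappa$ has a coloring with $\aleph_0$ colors
in which every $\kappa$-IP set receives all colors}.
No cardinal arithmetic is assumed, and $\kappa$ may be weakly compact or
measurable.
Theorem~\ref{thm:semi} gives the same conclusion for all cancellative
semigroups of cardinality $\aleph_1$.
We do not settle the case of singular cardinals, nor the existence of
monochromatic $\aleph_1$-IP sets in groups of cardinality greater than
$\aleph_1$.

Our substitute for the size of the support is the \emph{complexity} of an
element, which measures the work needed to recover a factorization from the
product alone.
Two of its ingredients are borrowed.
Expansions along a continuous chain of subgroups appear in Protasov's work on
partitions of groups~\cite{Pro}.
Lexicographically least sets of parameters come from fine structure
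theory~\cite{Jen}.

The paper proceeds as follows.
In Section~\ref{sec:digits}, we define the complexity.
In Section~\ref{sec:upper}, we find in each $\kappa$-IP set a system of
elements whose $k$-fold products have complexity at most $k$.
In Section~\ref{sec:main}, we show that some of these products have complexity
at least about $\sqrt{k}$, and prove the main theorem.
Section~\ref{sec:semi} treats cancellative semigroups.

\section{Digits, roots, and parameters}
\label{sec:digits}

This section associates a natural number to each element of a group.

In Sections~\ref{sec:digits} and~\ref{sec:upper}, and in
Section~\ref{sec:main} up to Proposition~\ref{prp:lower}, $G$ is a group of
regular uncountable cardinality $\kappa$.
We use the basic facts on closed unbounded and stationary subsets of $\kappa$,
including Fodor's lemma~\cite[Chapter~8]{Jech}.
Fix a well-order of $G$ of type $\kappa$ whose first element is the identity.
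For $\alpha<\kappa$, let $G_\alpha$ consist of the first $\alpha$ elements of
$G$.
The set
\[
C:=\set{\alpha<\kappa}{G_\alpha\text{ is a subgroup}}
\]
is closed and unbounded, and $G_1=\{1\}$.
Thus, for each $g\ne1$, there is a largest ordinal $\delta(g)\in C$ with
$g\notin G_{\delta(g)}$.

\begin{definition}
For $g\ne1$, the \emph{last digit} $d(g)$ of $g$ is the least element of the
coset $G_{\delta(g)}g$.
Let $d(1):=1$.
For $g\in G$ and $j\ge0$, let
\[
R(g):=g\,d(g)^{-1},\qquad t_j(g):=R^j(g)^{-1}g,
\]
where $R^j$ is the $j$-th iterate of $R$.
\end{definition}

The map $R$ removes the last digit, and $t_j(g)$ is the product of the last
$j$ digits.
For $g\neq1$ we have $R(g)\in G_{\delta(g)}$, and hence $R(g)<g$.
It follows that $R^j(g)=1$ for all large $j$.

\begin{definition}
Let $\alpha\in C$ and $y\in G\setminus G_\alpha$.
The \emph{depth} of $y$ over $\alpha$ is the least $m\ge1$ with
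$R^m(y)\in G_\alpha$.
The element $R^m(y)$ is the \emph{root} of $y$ over $\alpha$.
\end{definition}

\begin{lemma}\label{lem:digits}
Assume that $y$ has depth $m$ and root $r$ over $\alpha$.
\begin{enumerate}
\item For all $h\in G_\alpha$ and $j\le m$, we have $R^j(hy)=hR^j(y)$ and
$t_j(hy)=t_j(y)$. In particular, $d(hy)=d(y)$.
\item We have $y=r\,t_m(y)$, and $t_j(t_m(y))=t_j(y)$ for all $j\le m$.
\item If $\beta\in C$, $\beta\le\alpha$, and $r\in G_\beta$, then $y$ has
depth $m$ and root $r$ over $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z\notin G_\alpha$.
For $\beta\in C$ with $\beta\ge\alpha$, we have $hz\in G_\beta$ if and only if
$z\in G_\beta$.
Thus $\delta(hz)=\delta(z)\ge\alpha$, and
$G_{\delta(z)}hz=G_{\delta(z)}z$.
It follows that $d(hz)=d(z)$ and $R(hz)=hR(z)$.
Apply this to $z=y,R(y),\dotsc,R^{m-1}(y)$.

(2) The first equation is the definition of $t_m$.
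For the second, apply (1) with $h=r^{-1}$.

(3) For $j<m$, the element $R^j(y)$ lies outside $G_\alpha$, and hence outside
$G_\beta$.
\end{proof}

Suppose that $y_1,\dotsc,y_k$ have the same depth $m$ and the same root $r$
over far apart ordinals.
By Lemma~\ref{lem:digits}, the map
\[
D_{m,r}(w):=R^m(w)\,r^{-1}
\]
removes the last factor of the product $y_1\dotsm y_k$.
Thus, the number $k$ can be recovered from the product once $m$ and $r$ are
known.
The difficulty is that there are $\kappa$ candidates for $r$.
We will compute $r$ from the product, using the following notions.

Let $f_1,f_2,\dotsc$ enumerate the functions of finitely many variables on $G$
that are obtained by composition from the projections, multiplication,
inversion, and $R$.
For a nonempty set $A\subseteq G$, let $\cl(A)$ be the set of values of these
functions on tuples from $A$.
This is the smallest subgroup that includes $A$ and is closed under $R$.
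It is also closed under the maps $t_j$.

For distinct finite sets $P,Q\subseteq G$, write $Q\prec P$ if the largest
element of the symmetric difference of $P$ and $Q$ belongs to $P$.
This is a well-order, and each finite set has fewer than $\kappa$
predecessors.

\begin{definition}
For $z,\tau\in G$, the \emph{parameter} $P(z/\tau)$ is the $\prec$-least
finite set $P\subseteq G$ with $z\in\cl(P\cup\{\tau\})$.
\end{definition}

\begin{lemma}\label{lem:parameter}
Let $P(z/\tau)=\{p_1>\dotsb>p_l\}$, and $1\le j\le l$.
Then $p_j$ is the least $p\in G$ such that
\[
z\in\cl\bigl(\{\tau,p_1,\dotsc,p_{j-1}\}\cup\set{q\in G}{q\le p}\bigr).
\]
\end{lemma}

\begin{proof}
The element $p_j$ has this property.
If a smaller element had it, there would be a finite set $A$ of elements
smaller than $p_j$ such that $z\in\cl(Q\cup\{\tau\})$, where
$Q:=\{p_1,\dotsc,p_{j-1}\}\cup A$.
The largest element of the symmetric difference of $Q$ and $P(z/\tau)$ is
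$p_j$.
Thus $Q\prec P(z/\tau)$, a contradiction.
\end{proof}

\begin{definition}\label{def:complexity}
A \emph{description} of an element $g\in G$ is a quadruple $(m,s,i,j)$ of
integers, with $m,i,j\ge1$ and $s\ge0$, that has the following property.
Let
\[
\tau:=t_m(g),\qquad \{p_1>\dotsb>p_l\}:=P(R^s(g)/\tau),
\]
where $l$ may be $0$.
Then the function $f_i$ has $l+1$ variables, and the element
$r:=f_i(\tau,p_1,\dotsc,p_l)$ satisfies
\[
D_{m,r}^{\,j}(g)=1.
\]
The \emph{size} of the description is $\max\{m,i,j,l\}$.
The \emph{complexity} $N(g)$ is the least size of a description of $g$.
\end{definition}

Every element has a description: choose $m=s$ with $R^m(g)=1$, let $f_i$ be
the function $x\mapsto xx^{-1}$, and take $j=1$.
Note that the size does not involve $s$.
This is essential, since we will have no useful bound on $s$.

\section{Products of small complexity}
\label{sec:upper}

In this section we bound the complexity from above, on a suitable part of an
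arbitrary $\kappa$-IP set.

For a set $E$ of ordinals, let $[E]^k$ be the set of increasing tuples
$\va=(\alpha_1,\dotsc,\alpha_k)$ from $E$.
A function $z\colon[E]^k\to G$ \emph{splits} if there are functions
$u_1,\dotsc,u_k\colon E\to G$ such that
$z(\va)=u_1(\alpha_1)\dotsm u_k(\alpha_k)$ for all $\va$.

\begin{proposition}\label{prp:upper}
Let $a$ be an injective sequence of length $\kappa$ in $G$.
For every sufficiently large $k\in\bbN$, there are an unbounded set
$E\subseteq C$ and elements $y_\alpha$, for $\alpha\in E$, such that the
function
\[
g(\va):=y_{\alpha_1}\dotsm y_{\alpha_k}\qquad(\va\in[E]^k)
\]
takes values in $\FP(a)$, and the following assertions hold.
\begin{enumerate}
\item For all $\alpha<\beta$ in $E$, we have
$y_\alpha\in G_\beta\setminus G_\alpha$.
\item For each $s\ge0$, the function $\va\mapsto R^s(g(\va))$ splits.
There is $s_0$ for which this function is constantly $1$.
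\item For all $\va\in[E]^k$, we have $N(g(\va))\le k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that a finite set $P\subseteq G$ is \emph{recurrent} if there are $m\ge1$
and $r\in G$ such that, for unboundedly many $\alpha\in C$, the following
holds:
\begin{itemize}
\item[$(*)$] There is a nonempty finite set $F\subseteq\kappa\setminus\alpha$
such that $a_F$ has depth $m$ and root $r$ over $\alpha$, and
$r\in\cl(P\cup\{t_m(a_F)\})$.
\end{itemize}

Recurrent sets exist.
Indeed, for each $\alpha\in C$, choose $\xi\ge\alpha$ with
$a_\xi\notin G_\alpha$.
The root of $a_\xi$ over $\alpha$ lies in $G_\alpha$.
By Fodor's lemma, the depth and the root have constant values $m$ and $r$ for
stationarily many $\alpha$.
Then $\{r\}$ is recurrent.

Let $P=\{p_1>\dotsb>p_l\}$ be the $\prec$-least recurrent set, and let $m$ and
$r$ witness its recurrence.
By Lemma~\ref{lem:digits}(3), assertion~$(*)$ holds for every $\alpha\in C$
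with $r\in G_\alpha$.
For each such $\alpha$, choose a set $F_\alpha$ as in~$(*)$, and let
\[
y_\alpha:=a_{F_\alpha},\qquad \tau_\alpha:=t_m(y_\alpha).
\]
There are a stationary set $E_1$ of such ordinals and a number $i$ such that:
\begin{itemize}
\item $r=f_i(\tau_\alpha,p_1,\dotsc,p_l)$ for all $\alpha\in E_1$;
\item $F_\alpha\subseteq\beta$ and $y_\alpha\in G_\beta$ for all
$\alpha<\beta$ in $E_1$.
\end{itemize}
The first condition is obtained by splitting a stationary set into countably
many parts, and the second by intersecting with a closed unbounded set.
Assertion~(1) holds on $E_1$.
Since $F_\alpha\subseteq[\alpha,\beta)$ for $\alpha<\beta$ in $E_1$, all
increasing products of the elements $y_\alpha$, for $\alpha\in E_1$, belong to
$\FP(a)$.

Let $r_0:=1$, $r_1:=r$, and $m_1:=m$.
We define stationary sets $E_1\supseteq E_2\supseteq\dotsb$, elements $r_j$,
and numbers $m_j\ge1$ such that
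\begin{equation}\label{eq:roots}
y_\alpha r_{j-1}\text{ has depth $m_j$ and root $r_j$ over $\alpha$, for all
$\alpha\in E_j$.}
\end{equation}
This holds for $j=1$.
If it holds for $j$ and $\alpha\in E_j$, then $r_j\in G_\alpha$, and so
$y_\alpha r_j\notin G_\alpha$.
By Fodor's lemma, the depth and root of $y_\alpha r_j$ over $\alpha$ are
constant on a stationary set $E_{j+1}\subseteq E_j$.
Let $m_{j+1}$ and $r_{j+1}$ be their values.

Fix $k\ge\max\{m,i,l\}$.
Let $M_j:=m_1+\dotsb+m_j$, with $M_0:=0$, and let $M:=M_k$.

\begin{claim}\label{clm:expansion}
Let $\va\in[E_k]^k$.
For $0\le j<k$ and $0\le s\le m_{j+1}$, we have
\begin{equation}\label{eq:expansion}
R^{M_j+s}(g(\va))=
y_{\alpha_1}\dotsm y_{\alpha_{k-j-1}}\,R^s(y_{\alpha_{k-j}}r_j).
\end{equation}
The element $g(\va)$ has depth $M$ and root $r_k$ over $\alpha_1$, and
$t_m(g(\va))=\tau_{\alpha_k}$.
\end{claim}

\begin{proof}[Proof of the claim]
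For $j=s=0$, Equation~\eqref{eq:expansion} is trivial.
Assume that it holds for some $j$ and $s=0$.
The product $y_{\alpha_1}\dotsm y_{\alpha_{k-j-1}}$ lies in
$G_{\alpha_{k-j}}$.
By~\eqref{eq:roots} and Lemma~\ref{lem:digits}(1), the equation holds for all
$s\le m_{j+1}$.
For $s=m_{j+1}$, its right-hand side is
$y_{\alpha_1}\dotsm y_{\alpha_{k-j-1}}r_{j+1}$.
This starts the next step of the induction, and at the last step gives
$R^M(g(\va))=r_k\in G_{\alpha_1}$.

For $s<m_{j+1}$, the right-hand side of~\eqref{eq:expansion} lies outside
$G_{\alpha_{k-j}}$, and hence outside $G_{\alpha_1}$.
Thus the depth is $M$.
The last assertion follows from Lemma~\ref{lem:digits}(1).
\end{proof}

For $s<M$, Equation~\eqref{eq:expansion} shows that the function
$\va\mapsto R^s(g(\va))$ splits.
For $s\ge M$, this function has the constant value $R^{s-M}(r_k)$, which is
$1$ for large $s$.
This proves~(2) on $E_k$.

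We have no control over the numbers $m_j$ or the elements $r_j$.
The next claim shows that, nevertheless, the root $r_k$ reveals the set $P$.

\begin{claim}\label{clm:reveal}
There is a stationary set $E\subseteq E_k$ such that $P(r_k/\tau_\alpha)=P$
for all $\alpha\in E$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\alpha\in E_k$.
The set $\cl(P\cup\{\tau_\alpha\})$ contains $r$, and therefore contains
$y_\alpha=r\tau_\alpha$.
By~\eqref{eq:roots}, we have $r_j=R^{m_j}(y_\alpha r_{j-1})$ for
$j=1,\dotsc,k$.
Thus this set contains $r_k$, and $P(r_k/\tau_\alpha)\preceq P$.
Since $P$ has fewer than $\kappa$ predecessors, the parameter
$P(r_k/\tau_\alpha)$ has a constant value $Q\preceq P$ on a stationary set
$E\subseteq E_k$.

Let $\va\in[E]^k$ and $g:=g(\va)$.
Then $g=a_F$ for a set $F\subseteq\kappa\setminus\alpha_1$, and $g$ has depth
$M$ and root $r_k$ over $\alpha_1$.
By Claim~\ref{clm:expansion} and Lemma~\ref{lem:digits}(2), we have
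$\tau_{\alpha_k}=t_m(g)=t_m(t_M(g))$.
Hence
\[
r_k\in\cl(Q\cup\{\tau_{\alpha_k}\})\subseteq\cl(Q\cup\{t_M(g)\}).
\]
The ordinal $\alpha_1$ can be arbitrarily large.
Thus $Q$ is recurrent, as witnessed by $M$ and $r_k$.
By the minimality of $P$, we have $Q=P$.
\end{proof}

Take $E$ as in Claim~\ref{clm:reveal}.
Let $\va\in[E]^k$ and $g:=g(\va)$.
We show that $(m,M,i,k)$ is a description of $g$.
We have $t_m(g)=\tau_{\alpha_k}$ and $R^M(g)=r_k$.
Thus the parameter in Definition~\ref{def:complexity} is $P$, and the element
computed from it is $f_i(\tau_{\alpha_k},p_1,\dotsc,p_l)=r$.
For $\alpha\in E$ and $h\in G_\alpha$, Lemma~\ref{lem:digits}(1) gives
\[
D_{m,r}(hy_\alpha)=hR^m(y_\alpha)r^{-1}=h.
\]
Hence $D_{m,r}^{\,k}(g)=1$.
The size of this description is $k$, which proves~(3).
\end{proof}

\section{Partition regularity of large IP sets}
\label{sec:main}

We now bound the complexity from below, and deduce the main theorem.
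The idea is that each step of a description can be made constant by fixing
one factor of the product.
A short description therefore cannot account for all factors.

Fix $k\in\bbN$, an unbounded set $E\subseteq C$, and elements $y_\alpha$ that
satisfy assertions (1) and (2) of Proposition~\ref{prp:upper}.
As there, let $g(\va):=y_{\alpha_1}\dotsm y_{\alpha_k}$.

\begin{definition}
Let $0\le e\le k$ and $L\ge2$.
An \emph{$e$-box of width $L$} is a set
$B=B_1\times\dotsb\times B_k\subseteq[E]^k$ in which $e$ of the factors have
$L$ elements and the other factors are singletons.
\end{definition}

We use the product Ramsey theorem~\cite[Section~5.1]{GRS}: for all $k$, $q$,
and $L$, there is $L'$ such that each $q$-coloring of an $e$-box of width $L'$
is constant on an $e$-box of width $L$.

\begin{lemma}\label{lem:fix-digit}
Let $e\ge1$ and $b\in G$.
Every $e$-box of width $L$ includes an $(e-1)$-box of width $L$ on which
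$d(g(\va)b)$ is constant.
\end{lemma}

\begin{proof}
Let $B_j$ be the last factor of the box that is not a singleton, and let
$\beta<\beta'$ be its first two elements.
There is $b'\in G$ such that, for all $\va$ in the box,
\[
g(\va)b=h\,y_{\alpha_j}b',\quad\text{where }
h=y_{\alpha_1}\dotsm y_{\alpha_{j-1}}\in G_\beta.
\]
Since $y_\beta\in G_{\beta'}$ and $y_{\beta'}\notin G_{\beta'}$, we have
$y_{\beta'}y_\beta^{-1}\notin G_\beta$.
Thus there is $\gamma\in\{\beta,\beta'\}$ with $y_\gamma b'\notin G_\beta$.
Replace $B_j$ by $\{\gamma\}$.
By Lemma~\ref{lem:digits}(1), on the resulting box we have
$d(g(\va)b)=d(y_\gamma b')$.
\end{proof}

Let $(H_p:p\in G)$ be a family of subgroups with union $G$, such that
$H_p\subseteq H_q$ for $p<q$.
The \emph{level} $\lev(x)$ of an element $x$, with respect to this family, is
the least $p$ with $x\in H_p$.

\begin{lemma}\label{lem:fix-level}
For each $L\ge2$ there is $L'$, depending only on $k$ and $L$, with the
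following property.
For each family of subgroups as above and each function $z\colon[E]^k\to G$
that splits, every $e$-box of width $L'$ with $e\ge1$ includes an $(e-1)$-box
of width $L$ on which $\lev(z(\va))$ is constant.
\end{lemma}

\begin{proof}
Take $L'$ from the product Ramsey theorem for two colors, and let $B$ be an
$e$-box of width $L'$.
Color each $\va\in B$ according to whether $\lev(z(\va))$ is the largest level
attained on $B$.
Let $B'\subseteq B$ be a monochromatic $e$-box of width $L$.
If the largest level is attained on $B'$, we are done.
Otherwise, there is $p$ such that $z[B']\subseteq H_p$ and
$z[B]\not\subseteq H_p$.

Write $z(\va)=u_1(\alpha_1)\dotsm u_k(\alpha_k)$, and fix $\vec\beta\in B'$.
Let $v_0:=1$ and $v_j:=u_1(\beta_1)\dotsm u_j(\beta_j)$.
For $\gamma\in B_j$, let
\[
x_j(\gamma):=v_{j-1}\,u_j(\gamma)\,v_j^{-1}.
\]
Then
\begin{equation}\label{eq:telescope}
z(\va)=x_1(\alpha_1)\dotsm x_k(\alpha_k)\,z(\vec\beta)\qquad(\va\in B),
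\end{equation}
and $x_j(\beta_j)=1$ for all $j$.
Applying~\eqref{eq:telescope} to tuples that differ from $\vec\beta$ in one
coordinate, we see that $x_j(\gamma)\in H_p$ for all $j$ and all
$\gamma\in B'_j$.

Since $z[B]\not\subseteq H_p$, Equation~\eqref{eq:telescope} provides $j$ and
$\gamma\in B_j$ with $x_j(\gamma)\notin H_p$.
Then $\gamma\ne\beta_j$, so $B_j$ is not a singleton.
Replace the $j$-th factor of $B'$ by $\{\gamma\}$.
We obtain an $(e-1)$-box of width $L$ inside $B$.
On this box, Equation~\eqref{eq:telescope} gives
$z(\va)\in H_p\,x_j(\gamma)\,H_p$.
Since $x_j(\gamma)\notin H_p$, all elements of this double coset have the same
level.
\end{proof}

\begin{proposition}\label{prp:lower}
If $k=(n+1)^2$, where $n\in\bbN$, then there is $\va\in[E]^k$ with
$N(g(\va))>n$.
\end{proposition}

\begin{proof}
Assume that every element $g(\va)$ has a description $(m,s,i,j)$ of size at
most $n$.
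We may choose it with $s\le s_0$, where $s_0$ is as in
Proposition~\ref{prp:upper}(2).
There are then finitely many possibilities for $(m,s,i,j)$ and for the
cardinality $l$ of the associated parameter.

We start with a $k$-box and shrink it a bounded number of times.
At each step, the width needed depends only on $k$, $s_0$, and the width to be
retained.
Since there are $k$-boxes of every width, we may assume that the final box has
width $2$.
By the product Ramsey theorem, we may first make $m,s,i,j$, and $l$ constant
on a $k$-box.

The following observation will be used twice.
If $d(g(\va)b)$ is constant on a box, then on that box we have
$R(g(\va)b)=g(\va)b'$ for a fixed element $b'$.
Thus, for each $b\in G$, applying Lemma~\ref{lem:fix-digit} $m$ times gives a
box on which
\begin{equation}\label{eq:strip}
R^m(g(\va)b)=g(\va)b''
\end{equation}
for a fixed element $b''$.

Apply this with $b=1$.
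We obtain a $(k-n)$-box on which $t_m(g(\va))$ has a constant value $\tau$.

Next, let $z(\va):=R^s(g(\va))$.
This function splits.
On our box, write
\[
P(z(\va)/\tau)=\{p_1(\va)>\dotsb>p_l(\va)\}.
\]
Suppose that $p_1,\dotsc,p_{\nu-1}$ are constant on the current box.
By Lemma~\ref{lem:parameter}, the element $p_\nu(\va)$ is the level of
$z(\va)$ with respect to the fixed family of subgroups
\[
H_p:=\cl\bigl(\{\tau,p_1,\dotsc,p_{\nu-1}\}\cup\set{q\in G}{q\le p}\bigr).
\]
By Lemma~\ref{lem:fix-level}, it can be made constant by fixing one more
coordinate.
Since $l\le n$, we reach a $(k-2n)$-box on which the whole parameter is
constant.
The element $r:=f_i(\tau,p_1,\dotsc,p_l)$ is then constant as well.

Finally, apply~\eqref{eq:strip} $j$ times, multiplying by $r^{-1}$ on the
right after each application.
This fixes $mj\le n^2$ further coordinates.
Since $k-2n-n^2=1$, we obtain a $1$-box and a fixed element $b$ such that
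\[
1=D_{m,r}^{\,j}(g(\va))=g(\va)b
\]
for both tuples $\va$ in this box.
These tuples differ in exactly one coordinate, and the elements $y_\alpha$ are
distinct.
By cancellation, the two products $g(\va)$ are distinct.
This is a contradiction.
\end{proof}

Define $n_1:=1$ and $n_{j+1}:=(n_j+1)^2$.
Fix a function $\chi\colon\bbN\cup\{0\}\to\bbN$ that is constant on each
interval $(n_j,n_{j+1}]$, and takes each value in $\bbN$ on infinitely many of
these intervals.

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $G$ be an infinite group of regular cardinality $\kappa$.
The following assertions are equivalent:
\begin{enumerate}
\item The group $G$ is countable.
\item The $\kappa$-IP sets in $G$ are partition regular.
\item Every $2$-coloring of $G$ has a monochromatic $\kappa$-IP set.
\item For every coloring $c\colon G\to\bbN$, some $\kappa$-IP set omits a
color.
\end{enumerate}
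\end{theorem}

\begin{proof}
$(1\Rightarrow2)$ This is Theorem~\ref{thm:countable}.

$(2\Rightarrow3)$ The set $G$ is $\kappa$-IP.

$(3\Rightarrow4)$ Apply (3) to the partition of $G$ into $c^{-1}(1)$ and its
complement.

$(4\Rightarrow1)$ Assume that $\kappa$ is uncountable, and define
\[
c(g):=\chi(N(g)).
\]
Let $a$ be an injective sequence of length $\kappa$ in $G$.
For each sufficiently large $j$, apply Proposition~\ref{prp:upper} with
$k=n_{j+1}$, and then Proposition~\ref{prp:lower} with $n=n_j$.
We obtain an element $g\in\FP(a)$ with
\[
n_j<N(g)\le n_{j+1}.
\]
By the choice of $\chi$, the coloring $c$ takes every value on $\FP(a)$.
Thus (4) fails.
\end{proof}

The number of colors in~(4) is the best possible in general.
Indeed, let $\kappa$ be a Ramsey cardinal, and color $G$ with $\aleph_1$
colors.
Every injective sequence of length $\kappa$ has a subsequence $a$ of length
$\kappa$ such that the color of $a_F$ depends only on $|F|$.
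The set $\FP(a)$ then receives only countably many colors.

For partition regularity, no assumption on the cardinality of the group is
needed.

\begin{corollary}\label{cor:groups}
Let $\kappa$ be a regular uncountable cardinal, and let $G$ be a group with
$|G|\ge\kappa$.
Every subset of $G$ of cardinality $\kappa$ is a union of two sets that are
not $\kappa$-IP.
In particular, the $\kappa$-IP sets in $G$ are not partition regular.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the subgroup generated by the given set.
For the last assertion, take this set to be a subgroup of cardinality
$\kappa$.
\end{proof}

\section{Cancellative semigroups}
\label{sec:semi}

A cancellative semigroup need not embed in a group, and the expansion into
digits is then unavailable.
For $\kappa=\aleph_1$, we can do without it.

\begin{theorem}\label{thm:semi}
Every cancellative semigroup of cardinality $\aleph_1$ has a coloring with
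$\aleph_0$ colors in which every $\aleph_1$-IP set receives all colors.
\end{theorem}

Let $S$ be such a semigroup.
If $xe=x$ or $ex=x$ for some $x,e\in S$, then $e$ is an identity, by
cancellation.
Thus, adjoining an identity when there is none preserves cancellativity, and
we may assume that $S$ is a monoid.

Write $S$ as an increasing union of countable submonoids $S_\alpha$, for
$\alpha<\omega_1$, such that whenever two of the elements $x,y,xy$ belong to
$S_\alpha$, so does the third.
This is possible since any two of these elements determine the third.
In this section, the \emph{level} $\lambda(x)$ of an element $x$ is the least
$\alpha$ with $x\in S_\alpha$.
The closure property gives
\begin{equation}\label{eq:max}
\lambda(xy)=\max\{\lambda(x),\lambda(y)\}
\quad\text{whenever }\lambda(x)\ne\lambda(y).
\end{equation}
Fix a function $w\colon S\to\bbN$ that is injective on each level.

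A \emph{chain} is a finite sequence in $S$ with strictly increasing levels.
For $g\in S$, let $W(g)$ be the least value of $w(z_1)+\dotsb+w(z_j)$, taken
over the chains $z_1,\dotsc,z_j$ with product $g$.
The empty chain is allowed, so that $W(1)=0$.
By~\eqref{eq:max}, the product of a nonempty chain has the level of its last
term.
We therefore have the following two facts.
\begin{itemize}
\item[(W1)] If $\lambda(h)<\lambda(x)$, then $W(hx)\le W(h)+w(x)$.
\item[(W2)] If $g\ne1$, there is a factorization $g=g'z$ with
$\lambda(z)=\lambda(g)$ and $W(g)\ge W(g')+w(z)$.
\end{itemize}

Let $X$ be a chain and $u\in S$.
A \emph{refinement} of the pair $(X,u)$ is a pair $(Y,hu)$, where $Y$ is a
nonempty subsequence of $X$, and $h$ is a possibly empty ordered product of
terms of $X$ that come after all terms of $Y$.
In this case $\FP(Y)hu\subseteq\FP(X)u$.
A refinement of a refinement is a refinement.

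\begin{lemma}\label{lem:heavy}
For all $n\ge0$ and $L\ge1$, there is $L'$ with the following property.
Every pair $(X,u)$ with $X$ of length at least $L'$ has a refinement $(Y,v)$,
with $Y$ of length at least $L$, such that $W(g)\ge n$ for all $g\in\FP(Y)v$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial.
Assume the assertion for $n$ and all $L$.
We refine the given pair at most $n+1$ times, denoting the current pair by
$(X,u)$ throughout.
At each step, the length needed depends only on $n$ and the length to be
retained.

Let $x,x'$ be the last two terms of $X$, in this order.
If $\lambda(u)\ne\lambda(x')$, replace $u$ by $x'u$.
Otherwise, replace $u$ by $xu$.
By~\eqref{eq:max}, the new element $u$ has a level $\alpha\ge\lambda(x')$.
Delete $x$ and $x'$ from $X$.
Now every element of $\FP(X)u$ has level $\alpha$, and is different from $1$
because $\alpha>0$.

There are at most $n$ elements $z$ of level $\alpha$ with $w(z)\le n$.
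For each of them in turn, we pass to a refinement such that
\begin{equation}\label{eq:heavy}
\text{if $g\in\FP(X)u$ and $g=g'z$, then $W(g')\ge n$.}
\end{equation}
This property is preserved by later refinements.
Split $X$ into an initial half $X^-$ and a final half $X^+$.
If $\FP(X^+)u$ is disjoint from $Sz$, pass to $(X^+,u)$.
Otherwise, there are $h_0\in\FP(X^+)$ and $u'\in S$ with $h_0u=u'z$.
The induction hypothesis gives a refinement $(Y,h_1u')$ of $(X^-,u')$ such
that $W\ge n$ on $\FP(Y)h_1u'$.
Pass to the refinement $(Y,h_1h_0u)$ of $(X,u)$.
If $h\in\FP(Y)$ and $hh_1h_0u=g'z$, then $g'=hh_1u'$ by cancellation.
This proves~\eqref{eq:heavy}.

For the final pair, let $g\in\FP(X)u$, and write $g=g'z$ as in~(W2).
Either $w(z)>n$, or $W(g')\ge n$ by~\eqref{eq:heavy}.
In both cases, $W(g)\ge n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Color each element $g$ by $\chi(W(g))$.
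Let $a$ be an injective sequence of length $\omega_1$.
Uncountably many of its terms have the same value $m$ under $w$, and these
terms have distinct levels.
Thus $a$ has a subsequence $x_1,x_2,\dotsc$ with increasing levels and
$w(x_i)=m$ for all $i$.

Let $n\in\bbN$.
By Lemma~\ref{lem:heavy} with $u=1$, some ordered product of terms of this
subsequence has $W>n$.
Let $g$ be its shortest initial subproduct with $W(g)>n$.
By~(W1), we have $W(g)\le n+m$.
It follows that, for all large $j$, the function $W$ takes a value in
$(n_j,n_{j+1}]$ on $\FP(a)$.
Hence $\FP(a)$ receives all colors.
\end{proof}

Applying Theorem~\ref{thm:semi} to a subsemigroup of cardinality $\aleph_1$
shows that Theorem~\ref{thm:countable} has no uncountable counterpart.

\begin{corollary}
The $\aleph_1$-IP sets in an uncountable cancellative semigroup are never
partition regular.
\end{corollary}

Two problems remain.
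The first is whether Theorem~\ref{thm:main} holds for singular $\kappa$.
The second is whether there is a group in which every finite coloring has a
monochromatic $\aleph_1$-IP set.
Such a group must be noncommutative~\cite{FB}, and by Theorem~\ref{thm:main}
its cardinality is at least $\aleph_2$.
Our method does not reach these cases because Fodor's lemma no longer makes
the roots constant.

\begin{thebibliography}{99}

\bibitem{Ber}
G.~M. Bergman, \emph{Generating infinite symmetric groups},
Bull. London Math. Soc. \textbf{38} (2006), 429--440.

\bibitem{FB}
D.~J. Fern\'andez-Bret\'on,
\emph{Hindman's theorem is only a countable phenomenon},
Order \textbf{35} (2018), 83--91.

\bibitem{FR}
D.~J. Fern\'andez-Bret\'on and A.~Rinot,
\emph{Strong failures of higher analogs of Hindman's theorem},
Trans. Amer. Math. Soc. \textbf{369} (2017), 8939--8966.

\bibitem{GT}
Y.~Gadot and B.~Tsaban,
\emph{Partition regularity of proper infinite parallelepiped sets},
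arXiv preprint, 2022.

\bibitem{GRS}
R.~L. Graham, B.~L. Rothschild, and J.~H. Spencer,
\emph{Ramsey Theory}, second edition, Wiley, 1990.

\bibitem{GFS}
J.~A. Guzm\'an-Vega, D.~J. Fern\'andez-Bret\'on, and E.~Sarmiento Rosales,
\emph{Hindman and Owings-like theorems without the Axiom of Choice},
arXiv:2603.27163.

\bibitem{Hind}
N.~Hindman,
\emph{Finite sums from sequences within cells of a partition of $N$},
J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{HS}
N.~Hindman and D.~Strauss,
\emph{Algebra in the Stone--\v{C}ech Compactification}, second edition,
de Gruyter, 2012.

\bibitem{Jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Jen}
R.~B. Jensen, \emph{The fine structure of the constructible hierarchy},
Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem{Mil}
K.~R. Milliken, \emph{Hindman's theorem and groups},
J. Combin. Theory Ser. A \textbf{25} (1978), 174--180.

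\bibitem{Pro}
I.~V. Protasov, \emph{Small systems of generators of groups},
Math. Notes \textbf{76} (2004).

\end{thebibliography}

\end{document}
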